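\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{figure}{section}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pP}[1]{\mathcal{P}_{#1}^{\mathrm{even}}}

\begin{document}
\title[Shellability for posets of even subgraphs]{A short proof of the shellability theorem for posets of even subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Park and S.~Park determined the graphs, with multiple edges allowed, all of whose posets of even subgraphs are shellable. We give a short proof of their theorem, including CL-shellability. Their six families of graphs are described by one condition on neighbors, and a single lemma accounts for all the non-shellable cases. For the converse, we prescribe the order of only those atoms which add an endpoint of a multiple edge. The same proof decides the shellability of each individual poset when the graph has exactly one bundle.
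\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All graphs and posets below are finite. Graphs have no loops, and they may have multiple edges unless they are called simple. A \emph{bundle} is the set of all edges between two vertices which are joined by more than one edge.

Shellability, in the nonpure sense of Bj\"orner and Wachs~\cite{BW1996,BW1997}, is a standard way to show that a complex is homotopy equivalent to a wedge of spheres. It is useful in toric topology, where the cohomology of a real toric manifold is computed from that of certain simplicial complexes~\cite{CC}. For the manifold given by the pseudograph associahedron~\cite{CDF} of a graph~$G$, Choi, Park and Park~\cite{CPP} reduced the computation of the Betti numbers to the study of posets $\pP{H,A}$ of even subgraphs. The pairs $(H,A)$ range over a set $\cA^\ast(G)$, whose definition is recalled in Section~\ref{sec:even}.

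For a simple graph, these posets are pure and shellable by a theorem of S.~Choi and H.~Park~\cite{CP}; an analogue for chordal building sets is due to Choi and Yoon~\cite{CY}. Multiple edges can destroy both properties, which led to the following question.

\begin{question}[\cite{CPP}]
For which graphs $G$ are all the posets $\pP{H,A}$ with $(H,A)\in\cA^\ast(G)$ shellable?
\end{question}

We write $\cG^\ast$ for the family of these graphs. B.~Park and S.~Park determined it in~\cite{PP}, and their theorem was published in~\cite{PP23}. The answer involves six families of graphs on the vertices $1,\dots,n$. Each has a bundle of $m\ge2$ edges between $1$ and $2$, and the following simple edges.
\begin{itemize}
\item $\tilde P_{n,m}$ ($n\ge2$) has the edges of the path $2,3,\dots,n$.
\item $\tilde S_{n,m}$ ($n\ge5$ odd) has the edges of the path $2,3,\dots,n-1$ and the edge $\{n-2,n\}$.
\item $\tilde T_{n,m}$ ($n\ge5$ odd) is $\tilde S_{n,m}$ with the additional edge $\{n-1,n\}$.
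\item $\tilde P'_{n,m}$ ($n\ge3$), $\tilde S'_{n,m}$ and $\tilde T'_{n,m}$ are the graphs above with the additional edge $\{1,3\}$.
\end{itemize}

\begin{theorem}[Main result; {\cite[Theorems 1.2 and 3.3]{PP}}]\label{main}
A graph $G$ belongs to $\cG^\ast$ if and only if every non-simple component of $G$ is in one of the six families of Figure~\ref{fig:list}. In that case all the posets $\pP{H,A}$ with $(H,A)\in\cA^\ast(G)$ are CL-shellable.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \s in {0,7.5}{
\begin{scope}[shift={(\s,0)}]
\foreach \x in {0,...,5} \fill (\x,0) circle (2.3pt);
\draw (0,0) to[bend left=60] (1,0);
\draw (0,0) to[bend right=60] (1,0);
\node at (.5,0) {\tiny$m$};
\draw (1,0)--(2.25,0) (2.75,0)--(5,0);
\draw[dotted] (2.25,0)--(2.75,0);
\draw[dashed] (0,0) to[bend right=80] (2,0);
\node at (0,.4) {\tiny$1$};
\node at (1,.4) {\tiny$2$};
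\node at (2,.4) {\tiny$3$};
\end{scope}}
\fill (11.5,-.8) circle (2.3pt);
\draw (11.5,0)--(11.5,-.8);
\draw[dashed] (11.5,-.8)--(12.5,0);
\node at (2.5,-1.4) {\small$\tilde P_{n,m}$, $\tilde P'_{n,m}$};
\node at (10,-1.4) {\small$\tilde S_{n,m}$, $\tilde S'_{n,m}$, $\tilde T_{n,m}$, $\tilde T'_{n,m}$ ($n\ge5$ odd)};
\end{tikzpicture}
\caption{The six families. Dashed edges are optional.}\label{fig:list}
\end{figure}

Our purpose is to give a short proof of this theorem. (All comparisons and numbered references concern the text of~\cite{PP}.) Most of the work in~\cite{PP} lies in the `if' part. There every element of the poset is assigned its own lexicographic order, and a long case analysis shows that these orders form a recursive atom ordering. We also use recursive atom orderings and a list of the possible covers, but we leave most of the ordering unspecified. The atoms which add an endpoint of the bundle come first, sorted by one fixed labeling, and the others follow \emph{in any order}. The recursion then comes down to the two short Lemmas~\ref{lem:special} and~\ref{lem:exchange}.

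The idea of treating many atom orderings at once comes from the theorem of Bj\"orner and Wachs on totally semimodular posets~\cite{BW1983}, the class which contains the posets of simple graphs~\cite{CP}. For the `only if' part we use essentially the intervals found in~\cite[Section~4]{PP}, and we replace their separate inspection by one parity argument. We quote only general facts on shellability; even the case of simple graphs is proved along the way.

The shape of the graph enters the shelling at just one step. As a result, the same proof solves a problem raised in~\cite[Section~8]{PP}.

\begin{theorem}\label{thm:one}
Let $H$ be a connected graph with exactly one bundle, and let $A$ be admissible to $H$. Then $\pP{H,A}$ is shellable if and only if $A$ omits an endpoint of the bundle or $H$ is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$ for some $n$ and $m$. In that case it is CL-shellable.
\end{theorem}

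We proceed as follows. Section~\ref{sec:prelim} states the facts on shellability that we need. Section~\ref{sec:even} defines the posets and describes the six families by one condition. Sections~\ref{sec:non} and~\ref{sec:shell} prove the `only if' parts and the `if' parts of the two theorems, respectively. Section~\ref{sec:remarks} contains some remarks.

\section{Preliminaries: Shellability and recursive atom orderings}\label{sec:prelim}

A simplicial complex is \emph{shellable} if its facets can be listed so that each facet $\sigma$ after the first meets the union of the earlier ones in a pure complex of dimension $\dim\sigma-1$. In particular, a facet of positive dimension either is the first one or shares a vertex with an earlier one. Hence
\begin{equation}\label{eq:component}
\text{at most one component of a shellable complex contains an edge.}
\end{equation}

A poset is \emph{shellable} if its order complex, the complex of its chains, is shellable. It is \emph{bounded} if it has a least element $\hat0$ and a greatest element $\hat1$. We write $[x,y]$ and $(x,y)$ for closed and open intervals, and $x\lessdot y$ when $y$ covers $x$. The \emph{atoms} of $[x,y]$ are its elements covering~$x$.

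\begin{definition}[\cite{BW1983,BW1996}]\label{def:rao}
An ordering $\alpha_1,\dots,\alpha_t$ of the atoms of a bounded poset is a \emph{recursive atom ordering} if $\hat0\lessdot\hat1$, or if the following two conditions hold for every $j$. Here $F(\alpha_j)$ is the set of atoms of $[\alpha_j,\hat1]$ lying above some $\alpha_i$ with $i<j$.
\begin{itemize}
\item[(R1)] Some recursive atom ordering of $[\alpha_j,\hat1]$ lists the elements of $F(\alpha_j)$ first.
\item[(R2)] If $i<j$ and $\alpha_i,\alpha_j<y$, then $z\le y$ for some $z\in F(\alpha_j)$.
\end{itemize}
\end{definition}

CL-shellability will be used only through the next theorem.

\begin{theorem}[\cite{BW1996,BW1997}]\label{thm:BW}
For bounded posets, the following are true.
\begin{enumerate}
\item Having a recursive atom ordering is equivalent to CL-shellability, and it implies shellability.
\item A product of CL-shellable posets is CL-shellable.
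\item Every open interval of a shellable poset is shellable.
\end{enumerate}
\end{theorem}

\section{The poset of $A$-even subgraphs and thin graphs}\label{sec:even}

We first recall the definitions from~\cite{CPP,PP}. For a graph $H$, let $\cC_H$ be the union of $V(H)$ and all bundles of $H$. A set $I\subseteq\cC_H$ is \emph{semi-induced} if, for each bundle $B$, it meets $B$ exactly when it contains both endpoints of $B$. We regard such a set as a subgraph, by adding all simple edges of $H$ between its vertices. Small sets are written without braces and commas, so that $I\cup12a$ means $I\cup\{1,2,a\}$.

\begin{definition}
A set $A\subseteq\cC_H$ is \emph{admissible} to $H$ if it contains
\begin{itemize}
\item an even number of vertices of each component of $H$,
\item every vertex which is not an endpoint of a bundle, and
\item a positive even number of edges of each bundle.
\end{itemize}
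Given such an $A$, we call a set $S\subseteq\cC_H$ \emph{even} or \emph{odd} according to the parity of $|S\cap A|$. The poset $\pP{H,A}$ consists of the semi-induced subgraphs all of whose components are even, ordered by inclusion.
\end{definition}

This poset has least element $\emptyset$ and greatest element $H$, and it is the product of the corresponding posets of the components of $H$. Note that $J\setminus I$ is even whenever $I\le J$.

A \emph{PI-graph} of $G$ is an induced subgraph of $G$ in which some of the bundles, possibly none, have been replaced by simple edges. The set $\cA^\ast(G)$ consists of the pairs $(H,A)$ such that $H$ is a PI-graph of $G$ and $A$ is admissible to $H$.

\begin{definition}
Let $G$ be a connected graph with exactly one bundle, whose endpoints are $1$ and $2$. A \emph{core} is a set of vertices which contains $12$ and induces a connected subgraph. A \emph{neighbor} of a core $C$ is a vertex outside $C$ adjacent to a vertex of $C$. We call $G$ \emph{thin} if every core $C$ with $|C|$ even has at most one neighbor.
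\end{definition}

\begin{lemma}\label{lem:thin}
The thin graphs are exactly the graphs in Figure~\ref{fig:list}.
\end{lemma}

\begin{proof}
In a graph of Figure~\ref{fig:list}, a core with two neighbors must be $\{1,\dots,n-2\}$ with $n$ odd. So these graphs are thin.

Conversely, let $G$ be thin. Start with $C_2=12$. As long as $C_j$ has exactly one neighbor, call it $j+1$ and add it to $C_j$ to form $C_{j+1}$. Let $C_k$ be the last core obtained. For $3\le j\le k$, the only neighbor of $C_{j-1}$ is $j$, so every edge leaving $C_j$ starts at $j$. Hence $C_k$ induces $\tilde P_{k,m}$ or $\tilde P'_{k,m}$, after exchanging $1$ and $2$ if necessary. If $C_k$ has no neighbor, we are done.

Otherwise $C_k$ has two distinct neighbors $x$ and $y$. Then $k$ is odd, so $k\ge3$, and $x$ and $y$ are attached to $C_k$ only at $k$. By thinness, $y$ is the only neighbor of $C_k\cup x$, and $x$ is the only neighbor of $C_k\cup y$. Thus $V(G)=C_k\cup xy$, and $G$ is in one of the other four families.
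\end{proof}

\section{Graphs which give a non-shellable poset}\label{sec:non}

Every non-shellable case will be deduced from the following lemma.

\begin{lemma}\label{lem:obstruction}
Let $I<K$ in $\pP{H,A}$. Suppose that $(K\setminus I)\cap A$ consists of six elements $1,2,a,a',x,y$, where $a$ and $a'$ are the only edges of $K$ between the vertices $1$ and $2$. Suppose also that
\begin{itemize}
\item[(a)] an element $J$ of $[I,K]$ is determined by $J\cap A$, and
\item[(b)] for each $z\in\{x,y\}$, the set $\cQ_z=\{J\in[I,K]\mid J\cap xy=z\}$ contains a chain with two elements.
\end{itemize}
Then $\pP{H,A}$ is not shellable.
\end{lemma}

\begin{proof}
For $J\in[I,K]$, the set $J\cap12aa'$ is $\emptyset$, $12aa'$, or one of the odd sets $1$, $2$, $12a$, $12a'$. Since $J\setminus I$ is even, the odd sets occur exactly when $J\in\cQ_x\cup\cQ_y$. By~(a), for any other $J\in(I,K)$ the set $(J\setminus I)\cap A$ is $xy$ or $12aa'$, so this $J$ is comparable with no element of $\cQ_x\cup\cQ_y$. Moreover, no element of $\cQ_x$ is comparable with an element of $\cQ_y$. Thus the chains in~(b) are edges in different components of the order complex of $(I,K)$. Now apply~\eqref{eq:component} and Theorem~\ref{thm:BW}(3).
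\end{proof}

\begin{proposition}\label{prop:notthin}
Let $H$ be a connected graph with exactly one bundle $B$, and let $A$ be an admissible set containing both endpoints $1$ and $2$ of $B$. If $H$ is not thin, then $\pP{H,A}$ is not shellable.
\end{proposition}

\begin{proof}
Note that $V(H)\subseteq A$. Choose a core $C$ with $|C|$ even and with two distinct neighbors $x$ and $y$, taking $C=12$ if possible. Choose distinct $a,a'\in B\cap A$, and put
\[ I=C\setminus12,\qquad K=C\cup xyaa'. \]
If $I\ne\emptyset$, then the core $12$ has only one neighbor. This neighbor lies in $I$, so $I$ is connected and both $x$ and $y$ are adjacent to $I$. Hence, whether or not $I$ is empty, $I$ and $K$ belong to $\pP{H,A}$, and for each $z\in\{x,y\}$ there is $w\in\{1,2\}$ such that $I\cup wz$ is connected. The chain $I\cup wz<C\cup za$ gives condition~(b) of Lemma~\ref{lem:obstruction}, and (a) holds because $K\subseteq A$.
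\end{proof}

\begin{proposition}\label{prop:two}
A connected graph with two distinct bundles $B$ and $B'$ is not in $\cG^\ast$.
\end{proposition}

\begin{proof}
Take a shortest path, possibly a single vertex, from an endpoint of $B$ to an endpoint of $B'$. Extending it at both ends gives a path $1,2,\dots,n$ with $n\ge3$, whose first edge is in $B$ and whose last edge is in $B'$. Let $H$ be the PI-graph on these vertices whose only bundles are $B$ and $B'$. Choose distinct $a,a'\in B$ and distinct $x,y\in B'$, and let $r$ be the even number in $\{n-2,n-1\}$. Then $A=\{1,\dots,r\}\cup aa'xy$ is admissible to $H$, and
\[ I=\{3,\dots,\max(3,n-1)\},\qquad K=V(H)\cup aa'xy \]
are elements of $\pP{H,A}$ with $(K\setminus I)\cap A=12aa'xy$.

If $n=3$, then $K\setminus I\subseteq A$. If $n\ge4$, then the only element of $K\setminus I$ outside $A$ is $n$, and an element of $[I,K]$ contains $n$ exactly when it contains $x$ or $y$. This gives condition~(a) of Lemma~\ref{lem:obstruction}. The chain $\{2,\dots,n\}\cup z<V(H)\cup za$ gives~(b).
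\end{proof}

\begin{proof}[Proof of the `only if' parts of Theorems~\ref{main} and~\ref{thm:one}]
A non-simple component of a graph in $\cG^\ast$ is itself in $\cG^\ast$, so it has exactly one bundle $B$ by Proposition~\ref{prop:two}. Suppose that it has a core $C$ with $|C|$ even and with two distinct neighbors $x$ and $y$. Let $H$ be the subgraph induced by $C\cup xy$, and let $A$ consist of $V(H)$ and two edges of $B$. Then $\pP{H,A}$ is not shellable by Proposition~\ref{prop:notthin}, a contradiction. So the component is thin, and Lemma~\ref{lem:thin} applies.

In Theorem~\ref{thm:one}, suppose that $\pP{H,A}$ is shellable and $A$ contains both endpoints. Then $|V(H)|$ is even, and $H$ is thin by Proposition~\ref{prop:notthin}. By Lemma~\ref{lem:thin}, it is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$.
\end{proof}

\section{CL-shellability of $\pP{H,A}$}\label{sec:shell}

In this section $H$ is a connected graph with at most one bundle $B$, the set $A$ is admissible to $H$, and $\cP=\pP{H,A}$. An \emph{endpoint} always means an endpoint of $B$. We name the endpoints $1$ and $2$ so that $1\in A$ implies $2\in A$. If $H$ is simple, then $B=\emptyset$ and there are no endpoints. Recall that every vertex other than an endpoint lies in $A$.

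\subsection{Covers and monotone orderings}

We begin by showing that one element is enough to correct the parity of a subgraph.

\begin{lemma}\label{lem:complete}
Let $K\in\cP$, and let $S\subseteq K$ be a semi-induced subgraph such that $K\setminus S$ contains no endpoint. Suppose that $S$ has exactly one odd component $X$. Then there is $c\in(K\setminus S)\cap A$ such that $S\cup c\in\cP$ and $X\cup c$ lies in one component of $S\cup c$.
\end{lemma}

\begin{proof}
Suppose that a vertex $c$ of $K$ outside $X$ is adjacent to $X$. Then $c\notin S$, so $c$ is not an endpoint and $c\in A$. Adding $c$ to $S$ merges $X$, $c$ and some even components into one even component. If there is no such vertex, then $X$ has the same vertices as a component of $K$. That component is even, so it has an edge $c\in B\cap A$ outside $X$, and we add this edge.
\end{proof}

We call a cover $I\lessdot J$, or the atom $J$ of an interval $[I,K]$, \emph{special} if $J\setminus I$ contains an endpoint, and \emph{ordinary} otherwise.

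\begin{lemma}\label{lem:covers}
Let $I<K$ in $\cP$, and let $W$ be the set of endpoints in $K\setminus I$.
\begin{itemize}
\item[(a)] If $W=\emptyset$, then each $x\in K\setminus I$ belongs to an atom of $[I,K]$.
\item[(b)] If $W\ne\emptyset$, then $[I,K]$ has a special atom.
\item[(c)] If $I\lessdot K$, then $K\setminus I$ lies in one component of $K$ and has one of the forms
\[ b,\quad cc'\quad\text{(ordinary)},\qquad\quad w,\quad wv,\quad W\cup e,\quad W\cup ac,\quad W\cup bv\quad\text{(special)}. \]
Here $w$ is an endpoint, $v$ is a vertex other than an endpoint, $e\in B$, $a\in B\cap A$, $b\in B\setminus A$, and $c,c'\in A$ are not endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
S=\begin{cases}
I\cup x&\text{if }W=\emptyset,\\
I\cup W&\text{if }W\ne\emptyset\text{ and }K\cap B=\emptyset,\\
I\cup W\cup e&\text{if }W\ne\emptyset\text{ and }K\cap B\ne\emptyset,
\end{cases}
\]
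where $x\in K\setminus I$ is arbitrary, and $e\in K\cap B$ is taken from $A$ if possible. In the second case $|W|=1$. In each case $S$ is semi-induced, $K\setminus S$ contains no endpoint, and $S\setminus I$ lies in one component of $S$. The other components of $S$ are components of $I$, so they are even. Let $S'=S$ if $S$ is even, and otherwise let $S'=S\cup c$ as in Lemma~\ref{lem:complete}. Note that $c$ is a vertex if $K\cap B\cap A=\emptyset$. Thus $I<S'\le K$, and $S'\setminus I$ lies in one component of $S'$ and has one of the listed forms.

If $I\lessdot K$, then $S'=K$, which proves~(c). If $W=\emptyset$, then $S'\setminus I$ is a single element or a pair of elements of $A$, so $S'$ covers $I$. This proves~(a). If $W\ne\emptyset$, then every atom $J$ of $[I,S']$ is special. Indeed, otherwise $J$ would miss $W$ and hence $B$, so $J\setminus I$ would be the odd set $\{c\}$. This proves~(b).
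\end{proof}

\begin{definition}
Fix a linear order $\prec$ on $12\cup B\cup\{\infty\}$ such that
\[ 1\ \prec\ 2\ \prec\ \text{the edges in }B\cap A\ \prec\ \text{the edges in }B\setminus A\ \prec\ \infty. \]
The \emph{label} $\lambda(I,J)$ of a special cover $I\lessdot J$ is the largest element of $(J\setminus I)\cap(12\cup B)$. Every ordinary cover has label $\infty$. An ordering of the atoms $J$ of $[I,H]$ is \emph{monotone} if the labels $\lambda(I,J)$ weakly increase along it.
\end{definition}

Ties may be broken arbitrarily. In particular, if $H$ is simple or $I$ contains both endpoints, then every ordering is monotone.

\begin{theorem}\label{thm:rao}
Assume that $H$ is simple, or that $A$ omits an endpoint, or that $H$ is thin. Then for every $I<H$ in $\cP$, every monotone ordering of the atoms of $[I,H]$ is a recursive atom ordering. In particular, $\cP$ is CL-shellable.
\end{theorem}

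\subsection{Proof of Theorem~\ref{thm:rao}}

We keep the assumption of the theorem. Fix $I<H$, a monotone ordering of the atoms of $[I,H]$, and one such atom $J$. As in Definition~\ref{def:rao}, $F(J)$ is the set of atoms of $[J,H]$ which contain an atom of $[I,H]$ preceding $J$.

\begin{lemma}\label{lem:special}
If $J$ is not the first atom, then every special atom $Z$ of $[J,H]$ belongs to $F(J)$.
\end{lemma}

\begin{lemma}\label{lem:exchange}
If an atom $M$ precedes $J$ and $M,J<K$, then $Z\le K$ for some $Z\in F(J)$.
\end{lemma}

We deduce the theorem before proving the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:rao}]
We use downward induction on $I$, the case $I\lessdot H$ being trivial. Lemma~\ref{lem:exchange} is (R2). By Lemma~\ref{lem:special}, the set $F(J)$ either is empty or contains all special atoms of $[J,H]$. List the special atoms of $[J,H]$ by their labels, then the ordinary atoms in $F(J)$, and then the remaining ones. This ordering puts $F(J)$ first. It is monotone, so it is a recursive atom ordering by induction. This proves (R1).
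\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:special}]
By Lemma~\ref{lem:covers}(b), $[I,Z]$ has a special atom. If $J$ is ordinary, that atom precedes $J$, and we are done.

Suppose that $J$ is special. Both covers in $I\lessdot J\lessdot Z$ add an endpoint, so $I$ contains no endpoint, $J$ contains one, and $Z$ contains both. Let $M$ be the first atom of $[I,H]$. It suffices to show that $M\subseteq J\cup12$. If $1\notin A$, then $I\cup1$ is an atom, and it is the only atom with label $1$. So $M=I\cup1$, as required.

If $1\in A$, then $V(H)\subseteq A$ and $H$ is thin. Since $J\cap B=\emptyset$, we have $\lambda(I,M)\preceq\lambda(I,J)\preceq2$. By Lemma~\ref{lem:covers}(c) and parity,
\[ J=I\cup wv\quad\text{and}\quad M=I\cup w'v' \]
for some endpoints $w,w'$ and some vertices $v,v'\notin I\cup12$. Let $C$ be the union of $12$ and the components of $I$ adjacent to $1$ or $2$. Then $C$ is a core and $|C|$ is even. Since $w$ and $v$ lie in one component of $J$, the vertex $v$ is a neighbor of $C$. In the same way, so is $v'$. Thinness gives $v=v'$, and hence $M\subseteq J\cup12$.
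\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
If $K\setminus J$ contains an endpoint, then $[J,K]$ has a special atom by Lemma~\ref{lem:covers}(b), and this atom is in $F(J)$ by Lemma~\ref{lem:special}. So assume that every endpoint in $K$ belongs to $J$. Then the nonempty set $D=M\setminus J$ is a subset of $M\setminus I$ containing no endpoint, and Lemma~\ref{lem:covers}(c) leaves three cases.

\smallskip
(Case 1) \emph{$D$ has one element.} By Lemma~\ref{lem:covers}(a), some atom $Z$ of $[J,K]$ contains $D$, and hence contains $M$.

\smallskip
(Case 2) \emph{$D$ consists of two elements of $A$.} Put $Z=J\cup M=J\cup D$. This set is semi-induced, because $J$ and $M$ are and every endpoint in $M$ belongs to $J$. The set $D$ lies in one component of $M$, so each component of $Z$ is a union of components of $J$, possibly together with all of $D$. Hence $Z\in\cP$, and $Z$ covers $J$ by parity.

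\smallskip
(Case 3) \emph{$M\setminus I=W\cup bv$ and $D=bv$, where $b\in B\setminus A$.} Here $W$ is odd and $\lambda(I,M)=b$. Since $M$ contains both endpoints, so does $J$. Thus $J$ is special, the endpoints in $J\setminus I$ are those of $W$, and $b'=\lambda(I,J)$ is an edge. As $M$ precedes $J$ and $b\notin J$, we have $b\prec b'$, and so $b'\notin A$. By Lemma~\ref{lem:covers}(c) and parity, $J=I\cup W\cup b'v'$ for some vertex $v'$. Exchanging $b$ and $b'$ is an automorphism of $\cP$ fixing $I$. Hence $I\cup W\cup bv'$ is an atom of $[I,H]$ with label $b$. It precedes $J$ and is contained in the atom $Z=J\cup b$ of $[J,K]$.
\end{proof}

\begin{proof}[Proof of the `if' parts of Theorems~\ref{main} and~\ref{thm:one}]
For Theorem~\ref{thm:one}, combine Theorem~\ref{thm:rao} with Lemma~\ref{lem:thin}. For Theorem~\ref{main}, suppose that every non-simple component of $G$ is in Figure~\ref{fig:list}, and let $(H,A)\in\cA^\ast(G)$. A non-simple component of $H$ is the subgraph induced by a core of a thin component of $G$, so it is thin. By Theorem~\ref{thm:rao}, $\pP{H,A}$ is a product of CL-shellable posets. By Theorem~\ref{thm:BW}, it is CL-shellable, and therefore shellable.
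\end{proof}

\section{Remarks}\label{sec:remarks}

Park and Park show by an example that a natural fixed lexicographic order need not give a recursive atom ordering; see the remark after~\cite[Theorem~5.4]{PP}. This does not conflict with our use of a fixed labeling. In the proof of Theorem~\ref{thm:rao}, the order of the ordinary atoms of $[J,H]$ depends on the chain by which $J$ was reached, as Definition~\ref{def:rao} allows. This is why we never need the exact description of $F(J)$ obtained in~\cite[Lemma~5.5]{PP}. That description has a further use in~\cite{PP}, namely the count of falling chains and Betti numbers, which we do not treat here.

Section~8 of~\cite{PP} also asks for the graphs $G$ such that $\pP{G,A}$ is shellable for every $A$ admissible to $G$, with no condition on the other PI-graphs. Theorem~\ref{thm:one} answers this for a connected graph with exactly one bundle. If $|V(G)|$ is odd, then every admissible set omits an endpoint, so $G$ always has the property. If $|V(G)|$ is even, then some admissible set contains $V(G)$, so $G$ has the property exactly when it is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$. It remains to determine the shellable posets $\pP{G,A}$ for connected graphs with several bundles.

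\begin{thebibliography}{99}

\bibitem{BW1983}
A.~Bj\"orner and M.~L.~Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem{BW1996}
A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable nonpure complexes and posets.~I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{BW1997}
A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable nonpure complexes and posets.~II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

\bibitem{CC}
L.~Cai and S.~Choi, \emph{Integral cohomology groups of real toric manifolds and small covers}, arXiv:1604.06988.

\bibitem{CDF}
M.~Carr, S.~L.~Devadoss and S.~Forcey, \emph{Pseudograph associahedra}, J. Combin. Theory Ser.~A \textbf{118} (2011), 2035--2055.

\bibitem{CPP}
S.~Choi, B.~Park and S.~Park, \emph{Pseudograph and its associated real toric manifold}, J. Math. Soc. Japan \textbf{69} (2017); arXiv:1506.06866.

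\bibitem{CP}
S.~Choi and H.~Park, \emph{A new graph invariant arises in toric topology}, J. Math. Soc. Japan \textbf{67} (2015); arXiv:1210.3776.

\bibitem{CY}
S.~Choi and Y.~Yoon, \emph{Real toric manifolds associated with chordal nestohedra}, arXiv:2407.11313.

\bibitem{PP}
B.~Park and S.~Park, \emph{On shellability for a poset of even subgraphs of a graph}, arXiv:1705.06423.

\bibitem{PP23}
B.~Park and S.~Park, \emph{Cohomology of a real toric variety and shellability of posets arising from a graph}, Proc. Edinb. Math. Soc. \textbf{66} (2023).

\end{thebibliography}

\end{document}
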